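\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Dissipation anomaly without shocks for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeroth law of turbulence predicts that a stirred gas keeps producing entropy as the Knudsen number goes to zero, even in the absence of shocks. We prove that this occurs for the hard-sphere Boltzmann equation in the compressible Euler scaling, at a fixed Mach number. The gas starts from global equilibrium and is driven by small, uniformly bounded, strongly convergent forces. Its pressure is asymptotically uniform in space and the divergence of its velocity is bounded in $L^1_tL^\infty_x$. Nevertheless, all the work of the force turns into heat, and the entropy production tends to the largest value allowed by thermodynamics. The solutions converge strongly to a weak solution of the compressible Euler equations with constant density, divergence-free velocity, and nonconstant entropy. Every smaller value of the entropy production is attained with the same limiting force. The same results hold for the Navier--Stokes--Fourier system.
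\end{abstract}

\maketitle

\section{Introduction}

The zeroth law of turbulence, on which the theories of Kolmogorov \cite{Kol41} and Onsager \cite{Ons49} rest, states that a stirred fluid converts work into heat at a rate that does not vanish with the viscosity. In a gas the viscosity comes from collisions. It is proportional to the Knudsen number $\e$, and irreversibility is measured by the entropy production in Boltzmann's $H$ theorem. The law therefore predicts that the entropy production survives the limit $\e\to0$, even though the gas approaches local equilibrium.

Shock waves are one mechanism for this, and they have been derived from the Boltzmann equation. The mechanism of turbulence is different: solenoidal motion carries energy to small scales without compressing the gas. To our knowledge, no rigorous example of this second mechanism was known for the Boltzmann equation, or for a viscous heat-conducting gas. We give such examples in Theorems~\ref{thm:total}--\ref{thm:NSF}.

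\subsection{Dissipation anomaly in the hydrodynamic limit}
Let $\TT=\RR/2\pi\ZZ$. All tori carry their normalized Lebesgue measure. We study
\begin{equation}\label{eq:B}\tag{B}
\begin{cases}
\p_tF+v\cdot\nabla_xF+f(t,x)\cdot\nabla_vF=\e^{-1}Q(F,F),\\
F(0)=M_{1,0,1},
\end{cases}
\qquad (t,x,v)\in[0,2]\times\TT^3\times\RR^3,
\end{equation}
where $M_{\rho,u,T}=\rho(2\pi T)^{-3/2}e^{-|v-u|^2/2T}$ and $Q$ is the hard-sphere collision operator,
\[
Q(F,F)(v)=\int_{\RR^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F(v')F(v_*')-F(v)F(v_*)\big)\,d\omega\,dv_*,
\]
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The density, velocity, temperature and pressure are defined by
\[
\rho=\int F\,dv,\qquad \rho u=\int vF\,dv,\qquad p=\rho T=\frac13\int|v-u|^2F\,dv.
\]
The work of the force and the entropy production are
\[
W(t)=\int_0^t\!\!\int\rho u\cdot f\,dx\,d\tau,\qquad
\Sigma(t)=-\frac1\e\int_0^t\!\!\iint Q(F,F)\log F\,dv\,dx\,d\tau .
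\]
The total energy at time $t$ is $\frac32+W(t)$. By the $H$ theorem, $\Sigma(t)$ is nonnegative and equals the increase of the entropy $-\iint F\log F$. The uniform Maxwellian at rest maximizes the entropy for given mass and energy, so
\begin{equation}\label{eq:Gibbs}
0\le\Sigma(t)\le\tfrac32\log\big(1+\tfrac23W(t)\big).
\end{equation}

We consider solutions $F_n$ with $\e_n\to0$ and forces $f_n\to f$ in $L^1(0,2;L^2)$. Strong convergence of the forces prevents them from injecting energy directly at vanishing scales.

\begin{definition}\label{def}
The sequence $F_n$ has a \textbf{dissipation anomaly} if $\liminf_n\Sigma_n(2)>0$. It is \textbf{shock-free} if
\[
\lim_{n\to\infty}\ \sup_{t\in[0,2]}\ \osc_{x\in\TT^3}p_n(t,x)=0
\qquad\text{and}\qquad
\sup_n\int_0^2\|\dv u_n\|_{L^\infty}\,dt<\infty .
\]
\end{definition}

A shock violates both conditions. The first one also excludes sound waves of nonvanishing amplitude.

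\medskip
\noindent\textbf{Questions:}
\begin{enumerate}
\item Can a shock-free sequence have a dissipation anomaly?
\item Can such a sequence converge strongly to a solution of the compressible Euler equations?
\item Which of the values permitted by \eqref{eq:Gibbs} occur in the limit?
\end{enumerate}
We answer the first two questions affirmatively and show that, for small work, every value occurs.

\subsection{Dissipation anomaly for a heat-conducting gas}
The moments of a solution to \eqref{eq:B} satisfy
\begin{equation}\label{eq:balance}
\begin{gathered}
\p_t\rho+\dv(\rho u)=0,\qquad \rho(\p_tu+u\cdot\nabla u)+\nabla p+\dv\Pi=\rho f,\\
\tfrac32(\p_tp+u\cdot\nabla p)+\tfrac52\,p\dv u+\Pi:\nabla u+\dv q=0,
\end{gathered}
\end{equation}
where $\Pi$ is the traceless part of the stress and $q$ is the heat flux. The Euler equations are the corresponding conservation laws with $\Pi=0$ and $q=0$. The Navier--Stokes--Fourier system is \eqref{eq:balance} with $p=\rho T$ and
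\begin{equation}\label{eq:NSF}
\Pi=-\e\mu(T)\big(\nabla u+\nabla u^{\top}-\tfrac23(\dv u)I\big),\qquad q=-\e\kappa(T)\nabla T .
\end{equation}

The difficulty is already visible at this level. In an incompressible or barotropic model, dissipated energy leaves the system. In a gas it returns as heat. An anomaly at the viscous scale $\ell\sim\sqrt\e$ deposits an amount of heat of order one, unevenly on that scale. If the velocity of an incompressible example is kept, the resulting pressure gradient is of order $1/\ell$, and no bounded force can balance it. The gas has to expand where it is heated. For \eqref{eq:B} there is a second difficulty. The gradients are of order $1/\ell$, so the usual stability estimate for a Hilbert expansion loses a factor $e^{C/\ell}$, which no power of $\e$ compensates.

Our construction has three parts. An inviscid cascade moves the energy to a plane wave of large frequency $k$. A shear flow of small amplitude and wavelength $\ell\ll1/k$ then dissipates this wave, while thermal expansion keeps the pressure uniform. Finally, the two-scale Hilbert expansion of this flow is stabilized by a feedback force acting on one component of the momentum. The feedback is so small that it does not affect the limit of the forces.

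\subsection{Previous results}

\subsubsection{The Euler limit of the Boltzmann equation}
Convergence to smooth Euler flows goes back to Nishida \cite{Nis78} and Caflisch \cite{Caf80}; see also \cite{GJJ10}. No entropy is produced in that limit when the data are in local equilibrium. One-dimensional flows with shocks were obtained by Yu \cite{Yu05}, and Riemann solutions in \cite{HWWY13,CKK26}. The recent preprint \cite{GD26} treats the one-dimensional $BV$ setting and identifies the limiting entropy production, to which neither contacts nor the diffuse part of the derivative contribute. The incompressible limits \cite{SR03,GSR04,BK26} send the Mach number to zero, so that the kinetic energy, and any heat released from it, is negligible compared with the thermal energy. In this paper the Mach number is small but fixed.

\subsubsection{Compressible turbulence}
Eyink and Drivas \cite{ED18} developed a theory of compressible turbulence that takes nonvanishing viscous dissipation and entropy production as hypotheses; see \cite{AZFS26} for recent simulations. In \cite{DE18} they proved an Onsager-type singularity theorem for strong inviscid limits of the Navier--Stokes--Fourier system. Their examples of anomalous limits are shocks, and they observe that in a stationary planar shock the whole viscous dissipation comes from a defect in the pressure work. Convex integration gives rough solutions of the compressible Euler equations, see for instance \cite{MQ26}, but does not exhibit them as limits of either dissipative model.

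\subsubsection{Incompressible flows}
Drivas, Elgindi, Iyer and Jeong \cite{DEIJ22} used alternating shears to prove anomalous dissipation of a passive scalar. Bru\`e and De Lellis \cite{BDL23} obtained the anomaly for the forced incompressible Navier--Stokes equations, with viscosity-dependent forces, by treating the third component of the velocity as a scalar mixed by the flows of \cite{ACM19}. Cheskidov \cite{Che23} obtained total and arbitrary partial anomalies by stopping the cascade at a finite frequency and dissipating afterwards. Examples near or at Onsager's regularity are given in \cite{BCCDS24,CP25}. We use alternating shears, the $2+\frac12$ dimensional ansatz, and the stopped cascade from these works.

Several other ingredients have earlier sources. The dissipative stage is a form of Taylor dispersion \cite{Tay53} in the oscillating shear of DiPerna and Majda \cite{DM87}. Diffusion at constant pressure is familiar from viscous contact waves \cite{HWWY13,HWWY16}. The Lyapunov functional in Section~\ref{sec:inner} is of the type used in \cite{DMS15}. Energy estimates with a local and a global Maxwellian weight come from \cite{Caf80,LYY04}, and our feedback is analogous to nudging in data assimilation \cite{AOT14}.

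\section{Main results}

We obtain the following phenomena, all for shock-free sequences:
\begin{itemize}
\item complete conversion of work into heat, with maximal entropy production;
\item strong convergence to an entropy-producing Euler flow of constant density;
\item every partial anomaly, with an entropy production that is smooth in time.
\end{itemize}
Throughout, $\sigma_\delta=\frac32\log(1+\delta^2/6)$. This is the upper bound in \eqref{eq:Gibbs} for $W=\delta^2/4$.

\begin{theorem}\label{thm:total}
There are absolute constants $\delta_0,C>0$ with the following property. For every $\delta\in(0,\delta_0]$ there are $\e_n\to0$, forces $f_n\in C([0,2];C^2(\TT^3))$, and a shock-free sequence of positive classical solutions $F_n$ to \eqref{eq:B} such that the following hold.

\smallskip\noindent\textbf{Convergence of the forces:} $\|f_n\|_{L^\infty}\le C\delta$ and $W_n(2)\to\delta^2/4$. There is a force $f$, vanishing for $t\ge1$, such that
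\begin{equation}\label{eq:force-conv}
f_n\to f\quad\text{in } C([0,2];L^r)\text{ for all }r<\infty,\quad\text{and uniformly on }[\tfrac12,2]\times\TT^3 .
\end{equation}

\noindent\textbf{Total dissipation anomaly:}
\[
\lim_{n\to\infty}\Sigma_n(t)=\begin{cases}0,&t\in[0,1],\\ \sigma_\delta,&t\in(1,2].\end{cases}
\]

\noindent\textbf{Strong hydrodynamic limit:} For every $t\neq1$, $F_n(t)\to M_{1,u(t),T(t)}$ in $L^1(\TT^3\times\RR^3)$. Here $(1,u,T)$ is a bounded weak solution of the compressible Euler equations with force $f$, and
\[
\dv u=0,\qquad T=1\ \text{ for }t<1,\qquad (u,T)=\big(0,1+\tfrac{\delta^2}{6}\big)\ \text{ for }t>1 .
\]
\end{theorem}

\begin{theorem}\label{thm:partial}
Let $\delta$ and $f$ be as in Theorem~\ref{thm:total}, and let $\sigma\in[0,\sigma_\delta)$. There is a shock-free sequence of positive classical solutions to \eqref{eq:B}, with $\e_n\to0$, whose forces have all the properties listed in Theorem~\ref{thm:total} with the same limit $f$, and for which
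\[
\sup_n\|\dv u_n\|_{L^\infty([0,2]\times\TT^3)}<\infty,\qquad \Sigma_n\to\Sigma_\infty\ \text{ uniformly on }[0,2].
\]
The function $\Sigma_\infty$ is smooth, vanishes on $[0,1]$, and satisfies $\Sigma_\infty(2)=\sigma$.
\end{theorem}

For the Navier--Stokes--Fourier system, the entropy production $\Sigma(t)$ is the increase of $\int\rho\log(T^{3/2}/\rho)\,dx$.

\begin{theorem}\label{thm:NSF}
Let $\mu$ and $\kappa$ be smooth positive functions of $T$. Theorems~\ref{thm:total} and \ref{thm:partial} hold for \eqref{eq:balance}--\eqref{eq:NSF} with initial state $(\rho,u,T)=(1,0,1)$, with smooth solutions and forces, and with constants depending on $\mu$ and $\kappa$. The strong limit reads $(\rho_n,u_n,T_n)(t)\to(1,u,T)(t)$ in $L^r(\TT^3)$ for all $t\ne1$ and $r<\infty$.
\end{theorem}

\begin{remark}
For any shock-free sequence, $\int_0^2\!\int p_n\dv u_n\,dx\,dt\to0$, as one sees by subtracting the spatial mean of $p_n$. The net heating in these theorems is thus due entirely to the viscous stress, in contrast with the shock examples of \cite{DE18}.
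\end{remark}

\begin{remark}
As in \cite{BDL23,Che23}, the forces depend on the small parameter. They converge in a weaker topology than the H\"older topology of those papers. We make no claim about unforced flows or about a force independent of $\e$. The limit in Theorem~\ref{thm:total} is discontinuous at $t=1$.
\end{remark}

All functions below are independent of $x_3$, and we regard $x$ as a point of $\TT^2$. Velocities and forces keep three components.

\section{Mixing to a plane wave}\label{sec:mixing}

Let $k_n=2^n$, $t_n=1-2^{-n/4}$, and $c_n(x)=\cos k_n(x_1+x_2)$.

\begin{lemma}\label{l:mixing}
For $\delta\in(0,1]$ and all large $n$ there are smooth divergence-free fields $\bar u_n:[0,2]\times\TT^2\to\RR^3$ that vanish near $t=0$ and equal $(0,0,\delta c_n)$ for $t\ge t_n$. With $\bar f_n=\p_t\bar u_n+\bar u_n\cdot\nabla\bar u_n$, they satisfy $|\bar u_n|+|\bar f_n|\le C\delta$. The forces $\bar f_n$ converge as in \eqref{eq:force-conv} to a force $f$ that vanishes for $t\ge1$. The fields $\bar u_n$ converge to a field $u$ in $C([0,t];L^r)$ for all $t<1$ and $r<\infty$.
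\end{lemma}

\begin{proof}
Choose smooth $h_n:\TT\to[-2\pi,2\pi]$ with $h_n(z)\equiv z \pmod{2\pi}$ outside a set of measure $2^{-n}$. Fix $n_0\ge4$. For $n\ge n_0$ define a planar field on the first and second halves of $[t_n,t_{n+1}]$ by
\[
b=-a'(t)\,k_n^{-1}h_n(k_nx_2)\,e_1\qquad\text{and}\qquad b=-a'(t)\,k_{n+1}^{-1}h_n(k_nx_1)\,e_2,
\]
respectively. On each half, $a$ increases from $0$ to $1$, is constant near the endpoints, and satisfies $|a'|^2+|a''|\le C2^{n/2}$. Set $b=0$ for $t\le t_{n_0}$ and for $t\ge1$. Then $\dv b=0$, $b\cdot\nabla b=0$, and
\[
|b|+|\p_tb|\le C2^{-n/2}\qquad\text{on }[t_n,t_{n+1}].
\]
We take $n_0$ so large that the right side is at most $\delta$.

The first shear transports $c_n$ to $\cos(k_nx_1+k_nx_2+h_n(k_nx_2))$. This equals $\cos(k_nx_1+2k_nx_2)$ outside a set of measure $2^{-n}$. The second shear transports the latter function to $\cos(k_nx_1+2k_nx_2+h_n(k_nx_1))$, which equals $c_{n+1}$ outside a set of measure $2^{-n}$.

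Let $\vartheta_n$ solve $\p_t\vartheta_n+b\cdot\nabla\vartheta_n=0$ on $[0,t_n]$ with the \emph{final} value $\vartheta_n(t_n)=c_n$, and let $\vartheta_n=c_n$ afterwards. Then $|\vartheta_n|\le1$. Since the flow preserves measure, for each $t\le t_n$ the functions $\vartheta_n(t)$ and $\vartheta_{n+1}(t)$ agree outside a set of measure $2^{1-n}$. Hence $\vartheta_n$ is Cauchy in $C([0,t];L^r)$ for $t<1$ and $r<\infty$.

Finally, take a smooth $a_0:[0,2]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,2]$, and put
\[
\bar u_n=\big(b\mathbf 1_{t\le t_n},\ \delta a_0(t)\vartheta_n\big).
\]
Then $\bar f_n=\big(\p_tb\,\mathbf 1_{t\le t_n},\ \delta a_0'(t)\vartheta_n(0)\big)$, and all the claims follow.
\end{proof}

\section{Dissipation at uniform pressure}\label{sec:inner}

Let $\mu,\kappa$ be smooth positive functions of $T$. For a parameter $\Lambda>0$ we will take
\begin{equation}\label{eq:scales}
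\e=\Lambda\ell^2,\qquad 1/\ell\in\NN,\qquad y=x_2/\ell\in\TT .
\end{equation}
A \emph{profile} is a smooth function of $(t,x,y)$. On profiles the gradient acts as $\nabla^\ell=\nabla_x+\ell^{-1}e_2\p_y$. If $\p_yp=0$ and $u_2=\ell w$, the terms of order $\ell^0$ in \eqref{eq:balance}--\eqref{eq:NSF} are
\begin{equation}\label{eq:reduced}
\begin{aligned}
&\p_t\rho+\p_1(\rho u_1)+\p_y(\rho w)=0,\\
&\rho(\p_t+u_1\p_1+w\p_y)u_i+\p_ip-\Lambda\p_y(\mu\p_yu_i)-\rho f_i=0,\qquad i=1,3,\\
&\p_2p-\rho f_2=0,\\
&\tfrac32(\p_t+u_1\p_1)p+\tfrac52p(\p_1u_1+\p_yw)-\Lambda\p_y(\kappa\p_yT)-\Lambda\mu\big((\p_yu_1)^2+(\p_yu_3)^2\big)=0 .
\end{aligned}
\end{equation}
In this section we solve \eqref{eq:reduced} with a small force, starting from the plane wave of Lemma~\ref{l:mixing}.

\subsection{The cell problem}
Let $(X,y)\in\TT^2$. We write $\av{\cdot}_y$ for the mean in $y$ and $\av{\cdot}$ for the mean in both variables. The operator $\p_y^{-1}$ subtracts the mean in $y$ and takes the primitive of mean zero, and similarly for other variables. Fix $U(s,y)=\chi(s)\sin y$, where $\chi$ is smooth, $\chi=0$ for $s\le\frac12$, and $\chi=1$ for $s\ge1$.

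The unknowns are $T(s,X,y)$, $\theta(s,X,y)$ and $p(s)$. Given $\gamma\ge0$, define
\begin{equation}\label{eq:Vw}
\Phi=\mu(T)(\theta_y^2+\gamma U_y^2),\qquad V=\frac2{5p}\p_X^{-1}\av{\Phi}_y,\qquad w=\frac2{5p}\big(\kappa(T)T_y+\p_y^{-1}\Phi\big),
\end{equation}
and $D=\p_s+(U+V)\p_X+w\p_y$. Here $\Phi$ is the viscous heating, and $(V,w)$ is the velocity of thermal expansion. The cell problem is
\begin{equation}\label{eq:cell}
DT=\frac{2T}{5p}\Big(\p_y(\kappa T_y)+\Phi+\tfrac23\av{\Phi}\Big),\qquad D\theta=\frac Tp\,\p_y(\mu\theta_y),\qquad p'=\tfrac23\av{\Phi},
\end{equation}
with $(T,\theta,p)=(1,\delta\cos X,1)$ at $s=0$. With $\rho=p/T$, equations \eqref{eq:Vw} and \eqref{eq:cell} give
\begin{equation}\label{eq:cell-div}
\tfrac52p(V_X+w_y)=\p_y(\kappa T_y)+\Phi-\av{\Phi},\qquad D\rho+\rho(V_X+w_y)=0 .
\end{equation}
Consequently
\begin{equation}\label{eq:cell-cons}
\av{\rho}=1,\qquad\av{\rho\theta}=0,\qquad \frac d{ds}\Big(\tfrac32p+\tfrac12\av{\rho\theta^2}\Big)=\gamma\av{\mu U_y^2}.
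\end{equation}

\begin{lemma}\label{l:cell}
There are $\delta_0,c,C>0$, depending only on $\mu$ and $\kappa$, such that for $\delta\le\delta_0$ and $\gamma(1+\Lambda)\le\delta$ the cell problem has a unique smooth solution on $[0,\Lambda]$. It is independent of $s$ for $s\le\frac12$, and
\begin{equation}\label{eq:decay}
\|T-p\|_{H^4}+\|\theta\|_{H^4}\le C(\delta e^{-cs}+\gamma),\qquad
\big|p-1-\tfrac{\delta^2}6\big|\le C\big(\delta^2e^{-2cs}+\gamma(1+s)\big).
\end{equation}
For fixed $\Lambda$, the solution converges in $C([0,\Lambda];L^2)$, as $\gamma\to0$, to the solution with $\gamma=0$.
\end{lemma}

\begin{proof}
Let $Z=(T-\av T,\theta-\av\theta)$ and $\mathfrak a=\|T-1\|_{H^4}+\|\theta\|_{H^4}+|p-1|$.

\smallskip\noindent\textbf{Local theory.}
Suppose $\mathfrak a$ is small. Apply derivatives of order at most $m$, with $m\ge4$, to \eqref{eq:cell}. The transport in $X$ is handled by the commutator estimate. Every other term with $m+1$ derivatives on $Z$ contains a $y$ derivative. Apart from the diffusion itself, such terms enter linearly and are absorbed by Young's inequality. The tame product estimates thus give
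\[
\frac d{ds}\|Z\|_{H^m}^2+c\|Z_y\|_{H^m}^2\le C_m(1+\|Z\|_{H^m}^2).
\]
These bounds persist when a small diffusion in $X$ is added. Removing that diffusion gives a local smooth solution, which continues as long as $\mathfrak a$ stays small. The same estimate in $L^2$ for a difference of solutions gives uniqueness and continuity in $\gamma$. In particular the initial state is stationary while $U=0$.

\smallskip\noindent\textbf{A Lyapunov functional.}
Let $\zeta$ have mean zero and solve $\p_s\zeta+\sin y\,\p_X\zeta=d\,\zeta_{yy}$ with $d>0$. Put $\bar\zeta=\av\zeta_y$ and $I(\zeta)=\av{\zeta\sin y\ \p_X^{-1}\bar\zeta}$. Norms without a subscript are in $L^2$ in this proof. Since $\p_s\bar\zeta=-\p_X\av{\zeta\sin y}_y$, Poincar\'e's inequality in $y$ gives
\[
\frac d{ds}I(\zeta)=\av{\zeta\bar\zeta\sin^2y}+O\big(\|\zeta_y\|\|\bar\zeta\|+\|\zeta_y\|^2\big)\ge\tfrac14\|\bar\zeta\|^2-C\|\zeta_y\|^2 .
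\]
The same holds for $\p_X^j\zeta$, and $\frac d{ds}\|\p_X^j\zeta\|^2=-2d\|\p_X^j\zeta_y\|^2$. For $i\ge1$,
\[
\frac d{ds}\|\p_X^j\p_y^i\zeta\|^2\le-d\|\p_X^j\p_y^{i+1}\zeta\|^2+C\sum_{i'<i}\|\p_X^{j+1}\p_y^{i'}\zeta\|^2 .
\]
Hence, for a small fixed $a>0$, the functional
\[
\mathfrak E(\zeta)=\sum_{j\le4}\big(\|\p_X^j\zeta\|^2-aI(\p_X^j\zeta)\big)+\sum_{i\ge1,\ i+j\le4}a^{2i}\|\p_X^j\p_y^i\zeta\|^2
\]
is equivalent to $\|\zeta\|_{H^4}^2$ and satisfies $\frac d{ds}\mathfrak E\le-c(\|\zeta\|_{H^4}^2+\|\zeta_y\|_{H^4}^2)$.

\smallskip\noindent\textbf{The nonlinear estimate.}
Let $\mathfrak D=\|Z\|_{H^4}^2+\|Z_y\|_{H^4}^2$. Each component $\zeta$ of $Z$ solves
\[
\p_s\zeta+U\p_X\zeta-d\,\zeta_{yy}=-V\p_X\zeta+\p_yN_1+N_2,
\]
with $d=\frac25\kappa(1)$ or $d=\mu(1)$. For the temperature, $N_1=(\frac{2T\kappa}{5p}-d)T_y$, and $N_2$ collects the terms with $T_y^2$, $wT_y$ and $\Phi$, together with $-\frac d{ds}\av T$. The equation for $\theta$ has the same form. The product estimates give
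\[
\|V\|_{H^4}+\|N_1\|_{H^4}+\|N_2\|_{H^4}\le C(\mathfrak a+\gamma)\mathfrak D^{1/2}+C\gamma .
\]
The term $V\p_X\zeta$ contributes at most $C\|V\|_{H^4}\|\zeta\|^2_{H^4}$ to $\frac d{ds}\mathfrak E$, by the commutator estimate and because $I$ gains one derivative in $X$. Likewise, the difference between $U$ and $\sin y$ contributes at most $C\mathfrak E$, and only for $s\le1$. Summing over both components,
\[
\frac d{ds}\mathfrak E+c\,\mathfrak D\le C(\mathfrak a+\gamma)\mathfrak D+C\gamma\mathfrak D^{1/2}+C\mathbf 1_{s\le1}\mathfrak E .
\]
So $\|Z\|_{H^4}\le C(\delta e^{-cs}+\gamma)$ as long as $\mathfrak a+\gamma$ is below a fixed constant. By \eqref{eq:cell-cons}, $p$ lies in the range of $T$ and $0$ lies in the range of $\theta$. This gives the first bound in \eqref{eq:decay}, and the last identity in \eqref{eq:cell-cons} then gives the second. Together they imply $\mathfrak a\le C\delta$, which closes the continuity argument for small $\delta_0$.
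\end{proof}

\subsection{The leading profile}\label{ss:profile}
Given $n$ and $\Lambda$, put $\gamma=(\Lambda/k_n)^2$ and assume
\begin{equation}\label{eq:nLambda}
\gamma(1+\Lambda)\le\delta,\qquad \Lambda+\Lambda^2\le\delta k_n .
\end{equation}
For $t\le1$ let $(\rho^0,p^0,u^0,w^0,f^0)=(1,1,\bar u_n,0,\bar f_n)$. For $t\ge1$ evaluate the solution of the cell problem at $s=\Lambda(t-1)$ and $X=k_n(x_1+x_2)$, and let
\[
\rho^0=\rho,\quad p^0=p,\quad u^0=\Big(\frac\Lambda{k_n}(U+V),\,0,\,\theta\Big),\quad w^0=\Lambda w,\quad
f^0=\frac{\Lambda^2}{k_n}\Big(D(U+V)-\frac1\rho\p_y(\mu U_y)\Big)e_1 .
\]
Put $T^0=p^0/\rho^0$. This profile is smooth on $[0,2]$, and $p^0$ depends only on $t$. By \eqref{eq:cell} and \eqref{eq:cell-div} it solves \eqref{eq:reduced} on $[t_n,2]$.

By \eqref{eq:cell} and \eqref{eq:decay}, $\p_s\Phi$ is bounded in $L^2$, so $\p_sV$ is bounded in $L^\infty$. Using \eqref{eq:cell-div} as well, we obtain
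\begin{equation}\label{eq:profile}
\begin{gathered}
|(\rho^0,u^0,T^0)-(1,0,1)|\le C\delta,\qquad |f^0-\bar f_n|\le C\Lambda^2/k_n,\\
|\p_1u_1^0+\p_yw^0|\le C\Lambda\big(\delta e^{-c\Lambda(t-1)}+\gamma\big)\quad\text{for }t\ge1,
\end{gathered}
\end{equation}
with constants independent of $n$, $\Lambda$ and $\delta$.

\section{A two-scale Hilbert expansion}\label{sec:expansion}

\subsection{The collision operator}
We write $Q=Q^+-Q^-$ for the symmetric bilinear form of the collision operator and its gain and loss parts. Let $\nu=(1+|v|^2)^{1/2}$, $\mathbf m(G)=\int(1,v,|v|^2)G\,dv$, and $\mathcal N=\ker\mathbf m$. The form $Q$ takes values in $\mathcal N$ and obeys the Leibniz rule in $v$. For a Maxwellian $M$ set
\[
L_MG=-2Q(M,G),\qquad (F,G)_M=\int\frac{FG}M\,dv,\qquad |G|_M^2=(G,G)_M,\qquad |G|_{M,\pm}=|\nu^{\pm1/2}G|_M .
\]
Let $P_M$ be the orthogonal projection onto the span of $M$, $vM$ and $|v|^2M$. Its kernel is $\mathcal N$.

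We use the following classical estimates for hard spheres \cite{CIP94,GPS88,LYY04}. They hold uniformly when the parameters of $M$ range over a compact set:
\begin{gather}
(L_MG,G)_M\ge c\,|G-P_MG|_{M,+}^2,\qquad |Q^+(M,G)|_M\le C|G|_M,\label{eq:coercive}\\
|Q^\pm(F,G)|_{M,-}\le C\big(|F|_M|G|_{M,+}+|F|_{M,+}|G|_M\big).\label{eq:bilinear}
\end{gather}
We also use the Chapman--Enskog formula \cite{Gol05}. For $M=M_{\rho,u,T}$ and $G\in\mathcal N$ write
\[
\Pi[G]=\int(v-u)\otimes(v-u)\,G\,dv,\qquad q[G]=\frac12\int|v-u|^2(v-u)\,G\,dv .
\]
If $G=-\e L_M^{-1}(I-P_M)(v\cdot\nabla M)$, then $\Pi[G]$ and $q[G]$ are given by \eqref{eq:NSF}, with $\mu$ and $\kappa$ positive multiples of $\sqrt T$. These are the coefficients that we use in Section~\ref{sec:inner} when treating \eqref{eq:B}.

Let $\eta>0$ be a small absolute constant and $M_*=M_{1,0,1-\eta}$. We abbreviate $(\cdot,\cdot)_{M_*}$, $|\cdot|_{M_*}$ and $|\cdot|_{M_*,\pm}$ to $(\cdot,\cdot)_*$, $|\cdot|_*$ and $|\cdot|_\pm$. Call $M_{\rho,u,T}$ \emph{admissible} if $|(\rho,u,T)-(1,0,1)|\le\eta/2$. An admissible $M$ is hotter than $M_*$ and satisfies $|M-M_*|_+\le C\eta$. Therefore, by \eqref{eq:coercive} and \eqref{eq:bilinear} for $M_*$, if $\eta$ is small then
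\begin{equation}\label{eq:admissible}
\frac1M\le\frac{Ce^{-c|v|^2}}{M_*},\qquad (L_MG,G)_*\ge c|G|_+^2-C|\mathbf m(G)|^2 .
\end{equation}
We decrease $\delta_0$ so that the first bound in \eqref{eq:profile} is at most $\eta/4$.

Let $Y_\pm^j$ be the space of functions whose $v$ derivatives of order at most $j$ have finite norm $|\cdot|_\pm$, and let $Y_\pm=\bigcap_jY_\pm^j$.

\begin{lemma}\label{l:inverse}
For admissible $M$ and every $j$, the operator $L_M:Y_+^j\cap\mathcal N\to Y_-^j\cap\mathcal N$ is invertible. Its inverse depends smoothly on $(\rho,u,T)$.
\end{lemma}

\begin{proof}
Take $\lambda$ large and put $A_s=(1-s)\nu+s(L_M+\lambda P_{M_*})$ for $s\in[0,1]$. By \eqref{eq:admissible}, $(A_sG,G)_*\ge c|G|_+^2$. By the Leibniz rule and \eqref{eq:bilinear}, the commutator $[\p_v^\beta,A_s]$ is bounded from $Y_+^{|\beta|-1}$ to $Y_-^0$. Induction on $j$ gives $\|G\|_{Y^j_+}\le C_j\|A_sG\|_{Y^j_-}$. Since $A_0$ is invertible, so is $A_1$, by the method of continuity. If $A_1G\in\mathcal N$, then taking moments shows that $P_{M_*}G=0$. Thus $G\in\mathcal N$ and $L_MG=A_1G$. Smoothness follows because $M$ is a smooth function of $(\rho,u,T)$ with values in $Y_+^j$.
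\end{proof}

\subsection{The approximate solution}
From here to the end of Section~\ref{sec:feedback}, $n$ and $\Lambda$ are fixed and satisfy \eqref{eq:nLambda}, and $\ell\to0$ as in \eqref{eq:scales}. Constants may depend on $\delta$, $n$, $\Lambda$ and the order of the expansion, but not on $\ell$. Profiles are identified with functions of $(t,x)$ by setting $y=x_2/\ell$.

\begin{lemma}\label{l:approx}
For every $N$ and all small $\ell$ there are a smooth force $f_a$ and a smooth function $F_a=M+G$, with $M=M_{\rho,u,T}$ admissible, $G\in\mathcal N$, and $F_a(0)=M_{1,0,1}$, such that the following hold uniformly in $(t,x)$.
\begin{enumerate}
\item $(\rho,u,T,f_a)=(\rho^0,u^0,T^0,f^0)+O(\ell)$. Moreover, $\dv u=0$ for $t\le1$, and $\dv u=\p_1u_1^0+\p_yw^0+O(\ell)$ for $t\ge1$.
\item For all $\alpha$ and $\beta$, $|\p_x^\alpha\p_v^\beta F_a|_++|\p_x^\alpha(\rho,u,T,f_a)|\le C_{\alpha\beta}\ell^{-|\alpha|}$ and $|\p_v^\beta G|_+\le C_\beta\ell$.
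\item The error $E=(\p_t+v\cdot\nabla_x+f_a\cdot\nabla_v)F_a-\e^{-1}Q(F_a,F_a)$ satisfies $|\p_x^\alpha\p_v^\beta E|_-\le C\ell^N$ for $|\alpha|+|\beta|\le4$.
\item With $\xi=v-u$,
\[
(\p_t+v\cdot\nabla_x)\log M=\ell^{-1}\xi_2\,\pi(\xi)+O(\nu^3),
\]
where $\pi$ is a quadratic polynomial with bounded coefficients that is even in $\xi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first solve the equation in formal power series in $\ell$ whose coefficients are profiles.

\smallskip\noindent\textbf{Reduction to the balance laws.}
The equation is $\mathcal DF=Q(F,F)$, where
\[
\mathcal D=\Lambda\ell\,v_2\p_y+\Lambda\ell^2(\p_t+v\cdot\nabla_x+f\cdot\nabla_v).
\]
Let $(\rho,p,u,f)$ be a series for which the leading term of $M=M_{\rho,u,p/\rho}$ is admissible. The equation
\begin{equation}\label{eq:micro}
G=L_M^{-1}\big[Q(G,G)-(I-P_M)\mathcal D(M+G)\big]
\end{equation}
determines recursively a unique series $G=O(\ell)$ with coefficients in $Y_+\cap\mathcal N$. Indeed, $\mathcal D=O(\ell)$, both $\mathcal D$ and $Q$ map $Y_+$ into $Y_-$, and Lemma~\ref{l:inverse} applies. The dependence of $G$ on $(\rho,p,u,f)$ is local in $(t,x,y)$.

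With this $G$, the series $F=M+G$ solves $\mathcal DF=Q(F,F)$ exactly when $\mathbf m(\mathcal DF)=0$. The latter condition is \eqref{eq:balance}, with $\nabla^\ell$ in place of $\nabla$ and with $\Pi=\Pi[G]$, $q=q[G]$.

\smallskip\noindent\textbf{The mixing stage.}
Take $\rho=1$ and $u=\bar u_n$, and look for $p=1+\sum_{j\ge1}\ell^jp^{(j)}$ and $f=\bar f_n+\sum_{j\ge1}\ell^jf^{(j)}$ independent of $y$. The mass equation holds. The coefficient of $\ell^j$ in $G$ involves only coefficients of $(p,f)$ of order at most $j-2$. Hence the energy equation determines $(\p_t+\bar u_n\cdot\nabla)p^{(j)}$ from lower orders, and we solve it with $p^{(j)}(0)=0$. The momentum equation then defines $f^{(j)}$. This gives a formal solution on $[0,2]$, equal to $M_{1,0,1}$ near $t=0$.

\smallskip\noindent\textbf{The dissipative stage.}
On $[t_n,2]$ consider series $\mathcal Z=(\rho,p,u_1,w,u_3,f)$ with $u_2=\ell w$ and $\p_yp=0$. The series just constructed is of this kind. By \eqref{eq:micro},
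\[
G=-\Lambda\ell L_M^{-1}(I-P_M)(v_2\p_yM)+O(\ell^2).
\]
By the Chapman--Enskog formula, the residual of \eqref{eq:balance} is therefore
\begin{equation}\label{eq:residual}
\mathcal E_0(\mathcal Z)+\ell\,\mathcal E_1(\mathcal Z),
\end{equation}
where $\mathcal E_0$ is the left side of \eqref{eq:reduced}, and $\mathcal E_1(\mathcal Z)$ modulo $\ell^j$ depends only on $\mathcal Z$ modulo $\ell^j$.

In the series of the mixing stage, replace the term of order zero by the leading profile $\mathcal Z^0$ of Section~\ref{ss:profile}. Nothing changes for $t\le1$, and the residual is $O(\ell)$. We remove it one order at a time by adding terms $\ell^j\dot{\mathcal Z}$, $j\ge1$. For this it suffices to solve
\[
\mathcal E_0'(\mathcal Z^0)\dot{\mathcal Z}=(\mathfrak r_\rho,\mathfrak r_u,\mathfrak r_p)
\]
for any smooth right side that vanishes for $t\le1$, with a smooth $\dot{\mathcal Z}$ that also vanishes for $t\le1$.

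We take $\dot u_3=0$, $\dot u_1=\dot u_1(t,x)$ and $\dot p=\dot p(t,x_2)$, and we use $\dot T$ as an unknown through $\dot\rho=\rho^0(\dot p/p^0-\dot T/T^0)$. Since $p^0$ depends only on $t$, the linearized energy equation is
\[
\tfrac32\p_t\dot p+\tfrac52p^0(\p_1\dot u_1+\p_y\dot w)=\Lambda\p_y^2(\kappa\dot T)+\Gamma,\qquad\Gamma=\mathfrak r_p+\alpha_1\dot T+\alpha_2\dot p .
\]
Here $\kappa=\kappa(T^0)$, and the $\alpha_i$ are fixed profiles. This equation holds if
\begin{equation}\label{eq:lin}
\tfrac32\p_t\dot p=\av\Gamma_{x_1,y},\qquad \tfrac52p^0\dot u_1=\p_1^{-1}\av\Gamma_y,\qquad\tfrac52p^0\dot w=\Lambda\p_y(\kappa\dot T)+\p_y^{-1}\Gamma .
\end{equation}
Substituting \eqref{eq:lin} into the linearized mass equation gives
\[
\p_t\dot T+u_1^0\p_1\dot T+\alpha_3\p_y\dot T-\frac{2\Lambda T^0\kappa}{5p^0}\,\p_y^2\dot T=\mathcal K(\dot T,\dot p,\mathfrak r_\rho,\mathfrak r_p).
\]
The linear operator $\mathcal K$ is composed of means, primitives and multiplications by profiles, so it is bounded on every $H^m(\TT^2\times\TT)$. The operator on the left satisfies energy estimates in every $H^m$, as in the local theory of Lemma~\ref{l:cell}. Picard iteration therefore solves this equation, coupled to the first equation in \eqref{eq:lin}, with zero data. The solution is smooth and vanishes for $t\le1$. The linearized momentum equations then define $\dot f$.

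\smallskip\noindent\textbf{Truncation.}
Truncate the series for $\rho,p,u,f$ and $G$ at order $N+6$, and put $T=p/\rho$. Then $\mathcal DF_a-Q(F_a,F_a)$ is a smooth function of $(\ell,t,x,y)$ with values in $Y_-$, and it is $O(\ell^{N+7})$ together with its derivatives in $(t,x,y)$. Each $x$ derivative costs at most $\ell^{-1}$ after we set $y=x_2/\ell$. This proves (1)--(3).

In (4), the only term that is not $O(\nu^3)$ is $\ell^{-1}v_2\p_y\log M$, and
\[
\p_y\log M=\frac{\p_y\rho}\rho+\Big(\frac{|\xi|^2}{2T}-\frac32\Big)\frac{\p_yT}T+\frac{\xi\cdot\p_yu}T .
\]
This vanishes for $t\le1$. For $t\ge1$ both $u_2$ and $\p_yu_2$ are $O(\ell)$. So (4) holds with $\pi=\p_y\log M-\xi_2\p_yu_2/T$.
\end{proof}

\section{Stabilization by feedback}\label{sec:feedback}

We look for a solution $F=F_a+R$ of \eqref{eq:B} with force $f_a+g$, where
\begin{equation}\label{eq:feedback}
g=-\e^{-1}J[R]\,e_2,\qquad J[R]=\int\xi_2R\,dv .
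\end{equation}
Here $M$, $G$ and $\xi$ are those of Lemma~\ref{l:approx}. Once $R$ is found, $g$ is simply a function of $(t,x)$. Define
\[
\mathcal T_g=\p_t+v\cdot\nabla_x+(f_a+g)\cdot\nabla_v,\qquad \mathcal BR=L_MR-2Q(G,R)-J[R]\,\p_{v_2}F_a .
\]
The equation for the remainder is
\begin{equation}\label{eq:R}
\mathcal T_gR+\e^{-1}\mathcal BR=\e^{-1}Q(R,R)-E,\qquad R(0)=0 .
\end{equation}

We write $\|\cdot\|_*$, $\|\cdot\|_\pm$, $\|\cdot\|_M$ and $\|\cdot\|_{M,+}$ for the $L^2_x$ norms of the corresponding velocity norms. The spaces $H^j_*$ and $H^j_\pm$ control all derivatives in $(x,v)$ of order at most $j$. Set
\[
\tn R_j=\|R\|_{L^\infty_tH^j_*}+\|R\|_{L^2_tH^j_+}.
\]

\begin{lemma}\label{l:linear}
There is an absolute constant $K$ such that the following holds for every $N$ and all sufficiently small $\ell$. If $\|g\|_{C_tH^4}\le\e^K$ and $S\in L^2_tH^4_-$, then the problem
\[
\mathcal T_gR+\e^{-1}\mathcal BR=S,\qquad R(0)=0,
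\]
has a unique solution in $C_tH_*^4\cap L^2_tH^4_+$, and
\begin{equation}\label{eq:linear}
\tn R_0\le C\e^{-1/2}\|S\|_{L^2_tH^0_-},\qquad \tn R_4\le\e^{-K}\|S\|_{L^2_tH^4_-}.
\end{equation}
The first bound holds for every solution with $R\in L^2_tH^0_+$ and $S\in L^2_tH^0_-$.
\end{lemma}

\begin{proof}
Write $J=J[R]$ and $R^\perp=R-P_MR$. Recall that $\e$ is comparable to $\ell^2$.

\smallskip\noindent\textbf{The global weight.}
We have $|G|_+\le C\ell$ and $|J|\le C|\mathbf m(R)|$. So \eqref{eq:bilinear} and \eqref{eq:admissible} give
\[
(\mathcal BR,R)_*\ge c|R|_+^2-C|\mathbf m(R)|^2 .
\]
Since $|\mathcal T_g\log M_*|\le C\nu$, for small $\e$ we obtain
\begin{equation}\label{eq:global}
\frac12\frac d{dt}\|R\|_*^2+\frac c\e\|R\|_+^2\le\frac C\e\|\mathbf m(R)\|_{L^2}^2+\|S\|_-\|R\|_+ .
\end{equation}

\noindent\textbf{The local weight.}
Since $\p_{v_2}M=-\xi_2M/T$, we have $-J(\p_{v_2}M,R)_M=J^2/T$. Next, $|J(\p_{v_2}G,R)_M|\le C\ell|J||R|_M$. Finally, $Q(G,R)\in\mathcal N$, so
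\[
|(Q(G,R),R)_M|=|(Q(G,R),R^\perp)_M|\le C\ell\big(|R|_M+|R^\perp|_{M,+}\big)|R^\perp|_{M,+}.
\]
Together with \eqref{eq:coercive}, these bounds give
\begin{equation}\label{eq:Blocal}
\e^{-1}(\mathcal BR,R)_M\ge c\e^{-1}\big(|R^\perp|_{M,+}^2+J^2\big)-C|R|_M^2 .
\end{equation}

Differentiating the weight $1/M$ produces the term $\frac12\int R^2M^{-1}\mathcal T_g\log M\,dv$. By Lemma~\ref{l:approx}(4), $\mathcal T_g\log M=\ell^{-1}\xi_2\pi+O(\nu^3)$. The part of $P_MR$ that is odd in $\xi_2$ is $J\xi_2M/(\rho T)$. Since $\xi_2\pi$ is odd in $\xi_2$,
\[
\Big|\int\xi_2\pi\,\frac{(P_MR)^2}M\,dv\Big|\le C|J||R|_M .
\]
This is why it is enough to damp the single moment $J$.

The terms containing both $P_MR$ and $R^\perp$ are at most $C\ell^{-1}|R|_M|R^\perp|_{M,+}$. In the term quadratic in $R^\perp$, we split the integral at $\nu^2=\ell^{-1/2}$ and use the first bound in \eqref{eq:admissible} for large velocities:
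\[
\ell^{-1}\int\nu^3\frac{(R^\perp)^2}M\,dv\le\ell^{-3/2}|R^\perp|^2_{M,+}+C\ell^{-1}e^{-c/\sqrt\ell}\,|R|_*^2 .
\]
Altogether, for small $\ell$,
\[
\Big|\int\frac{R^2}M\,\mathcal T_g\log M\,dv\Big|\le\frac C\ell\big(|J|+|R^\perp|_{M,+}\big)|R|_M+C|R|_M^2+C\ell^{-3/2}|R^\perp|_{M,+}^2+\e|R|_*^2 .
\]
By Young's inequality and \eqref{eq:Blocal},
\begin{equation}\label{eq:local}
\frac12\frac d{dt}\|R\|_M^2\le C\|R\|_M^2+\e\|R\|_*^2+C\|S\|_-\|R\|_+ .
\end{equation}

Add $\e$ times \eqref{eq:global} to \eqref{eq:local}, use $|\mathbf m(R)|\le C|R|_M$, and apply Gr\"onwall's inequality. This gives
\begin{equation}\label{eq:I}
\sqrt\e\,\|R\|_{L^\infty_tH^0_*}+\|R\|_{L^2_tH^0_+}\le C\|S\|_{L^2_tH^0_-},
\end{equation}
which implies the first bound in \eqref{eq:linear}. From \eqref{eq:global} alone we also get
\begin{equation}\label{eq:II}
\|R\|_{L^2_tH^0_+}\le C\|\mathbf m(R)\|_{L^2_{t,x}}+C\e\|S\|_{L^2_tH^0_-}.
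\end{equation}

\noindent\textbf{Derivatives.}
For $0\le i\le j\le4$ let
\[
A_{j,i}=\sum_{|\alpha|=j-i,\ |\beta|=i}\|\p_x^\alpha\p_v^\beta R\|_{L^2_tH^0_+},\qquad A_{<j}=\sum_{j'<j}\sum_iA_{j',i},
\]
and put $A_{j,-1}=A_{j,j+1}=0$. Let $\Theta=\|S\|_{L^2_tH^4_-}+\|g\|_{C_tH^4}A_{<5}$. A derivative counted in $A_{j,i}$ solves the same linear equation as $R$. Its source is the derivative of $S$ plus the following commutators, which we measure in $L^2_tH^0_-$.
\begin{itemize}
\item The commutator with $v\cdot\nabla_x$ is at most $CA_{j,i-1}$.
\item The commutator with $f_a\cdot\nabla_v$ is at most $C\ell^{-1}A_{j,i+1}+C\ell^{-4}A_{<j}$.
\item The commutator with $g\cdot\nabla_v$ is at most $C\|g\|_{C_tH^4}A_{<5}$, because $H^2(\TT^2)\subset L^\infty$.
\item The commutator with $\e^{-1}\mathcal B$ is at most $C\e^{-3}A_{<j}$. Here we use the Leibniz rule, and the fact that the moments of $\p_v^\beta R$ are linear combinations of the moments of $R$.
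\end{itemize}
We apply \eqref{eq:I} when $i=0$. When $i\ge1$ we apply \eqref{eq:II}, in which the moments are of lower order. The result is
\begin{align*}
A_{j,0}&\le C\ell^{-1}A_{j,1}+C\e^{-3}A_{<j}+C\Theta,\\
A_{j,i}&\le C\ell^2A_{j,i-1}+C\ell A_{j,i+1}+C\e^{-3}A_{<j}+C\Theta,\qquad i\ge1 .
\end{align*}
Multiply the $i$th inequality by $\ell^{-3i/2}$ and sum. The terms of order $j$ on the right are at most $C\ell^{1/2}$ times the left side, so they are absorbed. Hence $\sum_iA_{j,i}\le C\e^{-6}(A_{<j}+\Theta)$, and by induction $A_{<5}\le C\e^{-30}\Theta$.

If $K=40$, the part of $\Theta$ containing $g$ is absorbed as well. Applying \eqref{eq:I} once more to each derivative gives $\tn R_4\le C\e^{-34}\|S\|_{L^2_tH^4_-}$. This implies the second bound in \eqref{eq:linear}.

\smallskip\noindent\textbf{Existence.}
Fix $\e$ and consider the operators $\mathcal T_g+\e^{-1}((1-s)\nu+s\mathcal B)$, $s\in[0,1]$, from
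\[
\{R\in L^2_tH^4_+:\ \mathcal T_gR\in L^2_tH^4_-,\ R(0)=0\}
\]
to $L^2_tH^4_-$. The force is Lipschitz in $x$, so truncation and mollification justify the energy identities above and show that this space embeds in $C_tH^4_*$. Estimate \eqref{eq:global} holds for each of these operators. With the commutator bounds and Gr\"onwall's inequality, it gives an a priori bound uniform in $s$. For $s=0$ the problem is solved along characteristics, and the method of continuity gives existence for $s=1$.
\end{proof}

\begin{lemma}\label{l:exact}
Let $N=4K+10$. For all small $\ell$, the system \eqref{eq:feedback}--\eqref{eq:R} has a solution with
\[
\tn R_4\le\e^{K+4},\qquad\|g\|_{C_tH^4}\le\e^K .
\]
The function $F=F_a+R$ is a positive classical solution of \eqref{eq:B} with force $f_a+g$. As $\ell\to0$, uniformly in $t\in[0,2]$,
\begin{equation}\label{eq:entropy-limit}
\Sigma(t)\to\int_{\TT^2\times\TT}\rho^0\log\frac{(T^0)^{3/2}}{\rho^0}\,dx\,dy .
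\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=\e^{K+4}$. The set of $\bar R\in C_tH^0_*$ with $\tn{\bar R}_4\le\varrho$ is complete for the norm $\tn{\cdot}_0$. Given such an $\bar R$, put $g=-\e^{-1}J[\bar R]e_2$. Then
\[
\|g\|_{L^\infty_tH^4}\le C\e^{-1}\ell^{-4}\varrho\le\e^K .
\]
The proof of Lemma~\ref{l:linear} uses only this bound on $g$. Let $R$ be the solution of the linear problem with $S=\e^{-1}Q(\bar R,\bar R)-E$. By \eqref{eq:bilinear}, the Leibniz rule and $H^2(\TT^2)\subset L^\infty$,
\[
\tn R_4\le C\e^{-K}(\e^{-1}\varrho^2+\ell^N)\le\varrho .
\]
For two inputs $\bar R_1$ and $\bar R_2$, the difference $R_1-R_2$ solves the linear problem with $g_1$ and with source
\[
\e^{-1}Q(\bar R_1+\bar R_2,\bar R_1-\bar R_2)-(g_1-g_2)\cdot\nabla_vR_2 .
\]
The first bound in \eqref{eq:linear} gives $\tn{R_1-R_2}_0\le C\e^{-3/2}\varrho\,\tn{\bar R_1-\bar R_2}_0$. So the map has a fixed point. It lies in $C_tH^4_*$, and hence $g\in C_tH^4\subset C_tC^2$. By Sobolev embedding and the equation, $F$ is $C^1$ and
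\begin{equation}\label{eq:close}
|F-M|\le C\ell\,M_*^{1/4}\qquad\text{pointwise}.
\end{equation}

To prove positivity, write $Q^-(F,F)=\nu_FF$. Since $|F-M_*|_*\le C\eta$ with an absolute constant, we have $c\nu\le\nu_F\le C\nu$ if $\eta$ is small. The negative part $F_-=\max(-F,0)$ satisfies
\[
\mathcal T_gF_-+\e^{-1}\nu_FF_-\le2\e^{-1}Q^+\big(M_*+|F-M_*|,\,F_-\big).
\]
Multiply by $F_-/M_*$ and use \eqref{eq:coercive} and \eqref{eq:bilinear}. For small $\eta$ and $\e$, the terms containing $\|F_-\|_+$ are absorbed, and
\[
\frac d{dt}\|F_-\|_*^2\le\frac C\e\Big(1+\sup_x|F-M_*|_+^2\Big)\|F_-\|_*^2 .
\]
The coefficient is integrable in time, so $F_-=0$. Integrating $\mathcal T_gF\ge-C\e^{-1}\nu F$ along characteristics now gives $F\ge e^{-C_\e\nu^2}$.

These upper and lower Gaussian bounds justify the $H$ theorem, so $\Sigma(t)$ equals the increase of $-\iint F\log F$. The function $z\log z$ is $\frac12$-H\"older on bounded subsets of $[0,\infty)$. By \eqref{eq:close} we may therefore replace $F$ by $M$ with an error $O(\sqrt\ell)$. The entropy of $M$ is $\int\rho\log(T^{3/2}/\rho)\,dx$ plus a constant multiple of the mass. Now \eqref{eq:entropy-limit} follows from Lemma~\ref{l:approx}(1) and averaging in the fast variable.
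\end{proof}

\section{Proofs of Theorems~\ref{thm:total} and \ref{thm:partial}}\label{sec:proofs}

Let either $\Lambda_n=n$, or $\Lambda_n=\Lambda$ for a fixed $\Lambda>0$. Put $\gamma_n=(\Lambda_n/k_n)^2$. In both cases
\[
\gamma_n(1+\Lambda_n)\to0,\qquad(\Lambda_n+\Lambda_n^2)/k_n\to0,
\]
so \eqref{eq:nLambda} holds for large $n$. For each such $n$, apply Lemmas~\ref{l:approx} and \ref{l:exact} with a value $\ell_n$ of $\ell$. We choose $\ell_n$ so small that $\e_n=\Lambda_n\ell_n^2$, $\|g\|_{L^\infty}$, the constant $C\ell$ in \eqref{eq:close}, and the errors in Lemma~\ref{l:approx}(1) and \eqref{eq:entropy-limit} are all at most $2^{-n}\delta$. Since $G\in\mathcal N$ and $\tn R_4\le\e_n^{K+4}$, we may also assume that the hydrodynamic fields of $F$ and $M$ differ by at most $2^{-n}\delta$ in $C_tC^1_x$. Denote the resulting solution and force by $F_n$ and $f_n$.

\smallskip\noindent\textbf{Forces and work.}
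By \eqref{eq:profile}, $\|f_n-\bar f_n\|_{L^\infty}\to0$. Lemma~\ref{l:mixing} gives \eqref{eq:force-conv}, and $\|f_n\|_{L^\infty}\le C\delta$ for large $n$. The limit $f$ does not depend on the choice of $\Lambda_n$. By \eqref{eq:cell-cons}, the total energy at time $2$ tends to $\frac32+\frac{\delta^2}4$. Hence $W_n(2)\to\delta^2/4$.

\smallskip\noindent\textbf{Absence of shocks.}
The pressure $p^0$ depends only on $t$, so $\osc_xp_n\to0$ uniformly in time. By Lemma~\ref{l:approx}(1) and \eqref{eq:profile},
\[
\int_0^2\|\dv u_n\|_{L^\infty}\,dt\le C(\delta+\gamma_n\Lambda_n)\le C\delta .
\]
The sequence is thus shock-free. If $\Lambda_n$ is constant, the same estimates bound $\dv u_n$ uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Take $\Lambda_n=n$. For $t\le1$ we have $\rho^0=T^0=1$, so $\Sigma_n(t)\to0$ by \eqref{eq:entropy-limit}. For $t<1$, Lemma~\ref{l:mixing} and \eqref{eq:close} give $F_n(t)\to M_{1,u(t),1}$ in $L^1$, where $u$ is bounded and divergence-free.

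For $t>1$, the time $s=n(t-1)$ in the cell problem tends to infinity, while $\gamma_n(1+s)\to0$. By \eqref{eq:decay},
\[
(\rho^0,u^0,T^0)(t)\to\big(1,0,1+\tfrac{\delta^2}6\big)\qquad\text{uniformly in }(x,y).
\]
Therefore $F_n(t)\to M_{1,0,1+\delta^2/6}$ in $L^1$, and $\Sigma_n(t)\to\sigma_\delta$.

Finally, by \eqref{eq:close} the $F_n$ are bounded by one fixed Gaussian. We can thus pass to the limit in their local balance laws for mass, momentum and energy. This shows that $(1,u,T)$ is a weak solution of the Euler equations with force $f$ on $[0,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
For $\gamma=0$, Lemma~\ref{l:cell} gives a solution of the cell problem for all $s\ge0$. Its entropy
\[
\mathcal S(s)=\av{\rho\log(T^{3/2}/\rho)}
\]
is smooth, vanishes for $s\le\frac12$, and tends to $\sigma_\delta$ as $s\to\infty$ by \eqref{eq:decay}. Extend it by zero to $s<0$. Choose $\Lambda>0$ with $\mathcal S(\Lambda)=\sigma$, and take $\Lambda_n=\Lambda$. Since $\gamma_n\to0$, the last assertion of Lemma~\ref{l:cell} and \eqref{eq:entropy-limit} give
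\[
\Sigma_n(t)\to\Sigma_\infty(t):=\mathcal S(\Lambda(t-1))\qquad\text{uniformly on }[0,2].
\]
The other claims were verified above.
\end{proof}

\section{The Navier--Stokes--Fourier system: proof of Theorem~\ref{thm:NSF}}

\begin{proof}[Proof of Theorem~\ref{thm:NSF}]
Fix $n$ and $\Lambda$ satisfying \eqref{eq:nLambda}. With the fluxes \eqref{eq:NSF}, the residual of \eqref{eq:balance} again has the form \eqref{eq:residual} in the dissipative stage. The fluxes are $O(\ell^2)$ on profiles independent of $y$. Both stages in the proof of Lemma~\ref{l:approx} therefore apply and give a formal solution. Truncating it at order $4$, we obtain profiles $(\rho_a,u,T_a,f_a)$ that satisfy Lemma~\ref{l:approx}(1) and solve the system up to an error $O(\ell^3)$ in every $C^m$ norm.

We keep $u$ and solve the mass and energy equations exactly, as equations for profiles. Let $\mathbf b=(u_1,u_2,w)$, a vector field on $\TT^2\times\TT$, with $w=0$ for $t\le t_n$. The term $\ell^{-1}u_2\p_y$ can be omitted for $t\le t_n$, because all profiles are then independent of $y$. With $\tilde\nabla=\ell\nabla^\ell=(\ell\p_1,\ \p_y+\ell\p_2)$, the two equations are
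\[
\p_t\rho+\dv_{x,y}(\rho\mathbf b)=0,\qquad
\tfrac32\rho(\p_t+\mathbf b\cdot\nabla_{x,y})T+\rho T\dv_{x,y}\mathbf b=\Lambda\tilde\nabla\cdot\big(\kappa(T)\tilde\nabla T\big)+\mu(T)\Psi,
\]
with $\rho=T=1$ at $t=0$. Here $\Psi$ is a quadratic form in $\tilde\nabla u$. Both $\mathbf b$ and $\Psi$ are bounded in every $C^m$, uniformly in $\ell$.

The first equation is linear and gives $\rho-\rho_a=O(\ell^3)$ in every $C^m$. The second is uniformly parabolic on each torus $\{y=x_2/\ell+\mathrm{const}\}$, so it has a local smooth solution. The operator $\tilde\nabla$ commutes with all derivatives. In the $H^m$ estimate for $T-T_a$, $m\ge4$, the terms with an extra derivative are therefore absorbed by the dissipation $\|\tilde\nabla(T-T_a)\|_{H^m}^2$. As long as $\|T-T_a\|_{H^4}$ is small,
\[
\frac d{dt}\|T-T_a\|_{H^m}^2\le C_m\big(\|T-T_a\|_{H^m}^2+\ell^6\big),
\]
with $C_m$ independent of $\ell$. Hence, for small $\ell$, the solution exists on $[0,2]$ and $T-T_a=O(\ell^3)$ in every $H^m$.

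Now define the force by the momentum equation and set $y=x_2/\ell$. This gives a smooth exact solution. Its force is $f_a+O(\ell^2)$, the largest correction being $\nabla^\ell(\rho T-\rho_aT_a)$. The solution thus satisfies Lemma~\ref{l:approx}(1) and \eqref{eq:entropy-limit}, and the arguments of Section~\ref{sec:proofs} apply to it.
\end{proof}

\begin{thebibliography}{HWWY16}

\bibitem[ACM19]{ACM19} G.~Alberti, G.~Crippa, and A.~L. Mazzucato. Exponential self-similar mixing by incompressible flows. \emph{J. Amer. Math. Soc.}, 32:445--490, 2019.

\bibitem[AOT14]{AOT14} A.~Azouani, E.~Olson, and E.~S. Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.}, 24:277--304, 2014.

\bibitem[AZFS26]{AZFS26} S.~Alam, G.~Zinchenko, C.~Federrath, and J.~Schumacher. Mach-number-dependent dissipative anomaly in isothermal compressible turbulence. arXiv:2609.03945.

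\bibitem[BCC$^+$24]{BCCDS24} E.~Bru\`e, M.~Colombo, G.~Crippa, C.~De~Lellis, and M.~Sorella. Onsager critical solutions of the forced Navier--Stokes equations. \emph{Commun. Pure Appl. Anal.}, 23, 2024.

\bibitem[BDL23]{BDL23} E.~Bru\`e and C.~De~Lellis. Anomalous dissipation for the forced 3D Navier--Stokes equations. \emph{Comm. Math. Phys.}, 400:1507--1533, 2023.

\bibitem[BK26]{BK26} G.-C. Bae and C.~Kim. Quantitative closure analysis toward ideal fluids. arXiv:2603.14671.

\bibitem[Caf80]{Caf80} R.~E. Caflisch. The fluid dynamic limit of the nonlinear Boltzmann equation. \emph{Comm. Pure Appl. Math.}, 33:651--666, 1980.

\bibitem[Che23]{Che23} A.~Cheskidov. Dissipation anomaly and anomalous dissipation in incompressible fluid flows. arXiv preprint, November 2023.

\bibitem[CIP94]{CIP94} C.~Cercignani, R.~Illner, and M.~Pulvirenti. \emph{The Mathematical Theory of Dilute Gases}. Springer, 1994.

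\bibitem[CKK26]{CKK26} M.~Choe, M.-J. Kang, and C.~Kim. Hydrodynamic limit of the Boltzmann equation toward generic Riemann solutions with shocks. arXiv:2605.24392.

\bibitem[CP25]{CP25} A.~Cheskidov and Q.~Peng. Anomalous dissipation at Onsager-critical regularity. arXiv:2512.24568.

\bibitem[DE18]{DE18} T.~D. Drivas and G.~L. Eyink. An Onsager singularity theorem for turbulent solutions of compressible Euler equations. \emph{Comm. Math. Phys.}, 359:733--763, 2018.

\bibitem[DEIJ22]{DEIJ22} T.~D. Drivas, T.~M. Elgindi, G.~Iyer, and I.-J. Jeong. Anomalous dissipation in passive scalar transport. \emph{Arch. Ration. Mech. Anal.}, 243:1151--1180, 2022.

\bibitem[DM87]{DM87} R.~J. DiPerna and A.~J. Majda. Oscillations and concentrations in weak solutions of the incompressible fluid equations. \emph{Comm. Math. Phys.}, 108:667--689, 1987.

\bibitem[DMS15]{DMS15} J.~Dolbeault, C.~Mouhot, and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

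\bibitem[ED18]{ED18} G.~L. Eyink and T.~D. Drivas. Cascades and dissipative anomalies in compressible fluid turbulence. \emph{Phys. Rev. X}, 8:011022, 2018.

\bibitem[GD26]{GD26} Gas dynamics from the Boltzmann equation. Preprint, arXiv:2612.37304.

\bibitem[GJJ10]{GJJ10} Y.~Guo, J.~Jang, and N.~Jiang. Acoustic limit for the Boltzmann equation in optimal scaling. \emph{Comm. Pure Appl. Math.}, 63:337--361, 2010.

\bibitem[Gol05]{Gol05} F.~Golse. The Boltzmann equation and its hydrodynamic limits. In \emph{Handbook of Differential Equations: Evolutionary Equations}, vol.~II, pages 159--301. Elsevier, 2005.

\bibitem[GPS88]{GPS88} F.~Golse, B.~Perthame, and C.~Sulem. On a boundary layer problem for the nonlinear Boltzmann equation. \emph{Arch. Ration. Mech. Anal.}, 103:81--96, 1988.

\bibitem[GSR04]{GSR04} F.~Golse and L.~Saint-Raymond. The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels. \emph{Invent. Math.}, 155:81--161, 2004.

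\bibitem[HWWY13]{HWWY13} F.~Huang, Yi~Wang, Yong~Wang, and T.~Yang. The limit of the Boltzmann equation to the Euler equations for Riemann problems. \emph{SIAM J. Math. Anal.}, 45:1741--1811, 2013.

\bibitem[HWWY16]{HWWY16} F.~Huang, Yi~Wang, Yong~Wang, and T.~Yang. Justification of diffusion limit for the Boltzmann equation with a non-trivial profile. \emph{Quart. Appl. Math.}, 74, 2016. arXiv:1505.02258.

\bibitem[Kol41]{Kol41} A.~N. Kolmogorov. The local structure of turbulence in incompressible viscous fluid for very large Reynolds numbers. \emph{Dokl. Akad. Nauk SSSR}, 30:301--305, 1941.

\bibitem[LYY04]{LYY04} T.-P. Liu, T.~Yang, and S.-H. Yu. Energy method for Boltzmann equation. \emph{Phys. D}, 188:178--192, 2004.

\bibitem[MQ26]{MQ26} S.~Mao and P.~Qu. An Onsager-type theorem for the compressible Euler equations. arXiv:2610.41499.

\bibitem[Nis78]{Nis78} T.~Nishida. Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation. \emph{Comm. Math. Phys.}, 61:119--148, 1978.

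\bibitem[Ons49]{Ons49} L.~Onsager. Statistical hydrodynamics. \emph{Nuovo Cimento (9)}, 6(Suppl.~2):279--287, 1949.

\bibitem[SR03]{SR03} L.~Saint-Raymond. Convergence of solutions to the Boltzmann equation in the incompressible Euler limit. \emph{Arch. Ration. Mech. Anal.}, 166:47--80, 2003.

\bibitem[Tay53]{Tay53} G.~I. Taylor. Dispersion of soluble matter in solvent flowing slowly through a tube. \emph{Proc. Roy. Soc. London Ser. A}, 219:186--203, 1953.

\bibitem[Yu05]{Yu05} S.-H. Yu. Hydrodynamic limits with shock waves of the Boltzmann equation. \emph{Comm. Pure Appl. Math.}, 58:409--443, 2005.

\end{thebibliography}

\end{document}
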